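# A short existence proof for elliptic equations with a superlinear gradient term

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the existence theorems of Latorre, Magliocca and Segura de León for elliptic equations with measurable coefficients and a gradient term of size $g(u)|\nabla u|^q$, $1<q<2$. One test function and one application of Schauder's theorem cover finite energy solutions, renormalized solutions and measure data, in both the superlinear and the linear regime. One assertion in the original statements needs a correction: for data in $L^m$, the gradient term belongs to $L^m$ when $m\le 2/q$, but a counterexample shows that this can fail when $m>2/q$.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be bounded and open, with $N\ge3$. The prototype of the problems studied here is

$$-\Delta u=g(u)|\nabla u|^q+f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,$$

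under the following hypotheses.

- **H1.** The function $g$ is continuous and positive, and $g(t)\le\gamma|t|^{-\alpha}$.
- **H2.** The exponent $q$ lies in $(1,2)$.
- **H3.** Either $f\in L^m(\Omega)$ with $1<m<N/2$, or $f$ is a bounded Radon measure, in which case we write $m=1$.

Faster decay of $g$ allows less summable data. The relevant threshold for $\alpha$ is

$$\alpha_m=\frac{N(q-1)-mq}{N-2m}=q-1-\frac{m(2-q)}{N-2m}.$$

### 1.1. Background

The quadratic case $q=2$ was treated by Ferone and Murat [6] for small data in $L^{N/2}$, and by Porretta and Segura de León [12] for decaying $g$. For $q<2$ and constant $g$, existence for small data is due to Grenon, Murat and Porretta [8, 9]; see also [1].

Latorre, Magliocca and Segura de León [10, Theorems 2.7 and 2.8] connected these two theories. They obtained solutions in two regimes.

- **Superlinear:** $\alpha_m\le\alpha<q-1$ (with $\alpha>\alpha_1$ for measures) and $f$ small.
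- **Linear:** $\alpha=q-1$, $\gamma$ small and $f$ arbitrary.

Their proof, the only one we know, follows the method of [8, 9]. It tests with powers of $(|u|-k)^+$, obtains an inequality satisfied on two disjoint intervals, and excludes one interval by continuity in $k$. Three classes of data and two regimes are handled separately. Measures also require Marcinkiewicz estimates and the stability theory of renormalized solutions.

### 1.2. Our results

We prove these theorems together. Write $H$ for the gradient term and $\Psi(u)$ for the test function. After normalizing $f$ and truncating $H$, we solve the problem in which $H$ is replaced by

$$\frac{H}{\max\{1,\int_\Omega|H\,\Psi(u)|\}}.$$

This term contributes at most $1$ to the energy inequality, so the *linear* estimate bounds the energy independently of $\gamma$. A pointwise inequality then gives $\int_\Omega|H\Psi(u)|\le C\gamma$. For small $\gamma$ the denominator therefore equals $1$. Scaling converts smallness of $f$ into smallness of $\gamma$, and only linear theory is needed to pass to the limit.

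The ingredients are classical. The test function and the compactness argument for gradients go back to Boccardo and Gallouët [3, 4]. The exponents are those of [9, 10]. Schauder's theorem is applied to related small data problems in [2, 6]. Our normalization is a variant of the radial retraction in Schaefer's theorem [13], [7, Theorem 11.3], with the norm replaced by the integral that enters the energy inequality.

We depart from the statements of [10] in one place. For $1<m<\frac{2N}{N+2}$ they assert that $H\in L^m(\Omega)$. We prove $H\in L^{\min\{m,2/q\}}(\Omega)$, and we show that the original assertion is false in general when $m>2/q$. Every other assertion of the two theorems is proved as stated. References to [10] are to its first arXiv version.

### 1.3. Plan of the paper

Section 2 contains the statement and the linear facts we use. The estimates are in Section 3 and the passage to the limit is in Section 4. Section 5 gives the counterexample.

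## 2. Assumptions and statement of results

### 2.1. Notation

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $p'$ for the conjugate exponent, and $T_\ell(t)=\max\{-\ell,\min\{t,\ell\}\}$. For a measure $f$, the symbol $\|f\|_1$ denotes its total variation. The space of bounded continuous functions on $\Omega$ is $C_b(\Omega)$. Unmarked integrals are over $\Omega$.

### 2.2. Assumptions

We consider

$$Lu:=-\operatorname{div}(A(x)\nabla u)=H(x,u,\nabla u)+f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega, \tag{2.1}$$

with $f$ as in H3. The matrix $A$ is measurable and symmetric, and $\lambda|\xi|^2\le A(x)\xi\cdot\xi\le\Lambda|\xi|^2$ with $\lambda>0$. The Carathéodory function $H$ satisfies

$$|H(x,t,\xi)|\le g(t)|\xi|^q,\qquad g(t)\le\gamma|t|^{-\alpha}\quad(t\ne0), \tag{2.2}$$

where $g:\mathbb R\to(0,\infty)$ is continuous, $1<q<2$ and $0\le\alpha\le1$.

### 2.3. Notions of solution

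**Definition 2.1.** A *weak solution* of (2.1) is a function $u\in H_0^1(\Omega)$ such that $h=H(x,u,\nabla u)\in L^1(\Omega)$ and $\int A\nabla u\cdot\nabla\varphi=\int(h+f)\varphi$ for all $\varphi\in H^1_0(\Omega)\cap L^\infty(\Omega)$.

Split a bounded measure as $\nu=\nu_0+\nu_s$, where $\nu_0$ vanishes on sets of zero capacity and $\nu_s$ is concentrated on such a set.

**Definition 2.2** ([5]). An a.e. finite function $v$ is a *renormalized solution* of $Lv=\nu$ if $T_\ell(v)\in H_0^1(\Omega)$ for all $\ell>0$, $|\nabla v|\in L^1(\Omega)$, and the following two conditions hold. First,

$$\int S'(v)\varphi\,A\nabla v\cdot\nabla v+\int S(v)\,A\nabla v\cdot\nabla\varphi=\int S(v)\varphi\,d\nu_0 \tag{2.3}$$

for every compactly supported Lipschitz $S$ and every $\varphi\in H^1(\Omega)\cap L^\infty(\Omega)$ with $S(v)\varphi\in H^1_0(\Omega)$. Second,

$$\lim_{j\to\infty}\frac1j\int_{\{j\le\pm v\le2j\}}\varphi\,A\nabla v\cdot\nabla v=\int\varphi\,d\nu_s^\pm\qquad\text{for all }\varphi\in C_b(\Omega). \tag{2.4}$$

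A function $u$ is a renormalized solution of (2.1) if $h=H(x,u,\nabla u)\in L^1(\Omega)$ and $u$ is a renormalized solution of $Lu=h+f$.

For measures this is the notion used in [10]. For $m>1$, the definition in [10] omits (2.4), which there follows from the regularity of the solution.

### 2.4. Main result

For $m>1$ put $\sigma=\frac{m(N-2)}{N-2m}$. Thus $\sigma>1$, and $\sigma\ge2$ exactly when $m\ge\frac{2N}{N+2}$.

**Theorem 2.3.** *Let $1\le m<N/2$ and $\alpha\ge\alpha_m$, with $\alpha>\alpha_1$ if $m=1$. There is $\gamma_*>0$, depending only on $N,q,m,\alpha,\lambda$ and $|\Omega|$, with the following property. If*

$$\gamma\,k^{\,q-1-\alpha}\le\gamma_*\quad\text{for some }k>0\text{ with }k\ge\|f\|_m, \tag{2.5}$$

*then (2.1) has a renormalized solution $u$. Moreover, with $h=H(x,u,\nabla u)$:*

1. *If $m>1$, then $(1+|u|)^{\frac\sigma2-1}u\in H^1_0(\Omega)$ and $h\in L^{\min\{m,2/q\}}(\Omega)$.*
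2. *If $m\ge\frac{2N}{N+2}$, then $u$ is also a weak solution, $|u|^{\sigma/2}\in H^1_0(\Omega)$, $hu\in L^1(\Omega)$ and $h\in L^{2/q}(\Omega)$.*

Condition (2.5) covers three regimes.

- If $\alpha<q-1$, it holds whenever $\|f\|_m\le(\gamma_*/\gamma)^{1/(q-1-\alpha)}$. This gives [10, Theorem 2.7]. The limit case there, $\alpha=\alpha_1$ with $m>1$, is included because $\alpha_m<\alpha_1$.
- If $\alpha=q-1$, it reads $\gamma\le\gamma_*$ and does not involve $f$. This gives [10, Theorem 2.8].
- If $\alpha>q-1$, it holds for all $\gamma$ and $f$, by taking $k$ large. This includes the sublinear result [10, Theorem 4.15].

### 2.5. Choice of the parameters

Given $\sigma>0$, set

$$\tau=(\sigma-1)^+,\qquad r=\frac{N\sigma}{N-2},\qquad b=\frac{q(2-\sigma)}2-\alpha.$$

For $\sigma=\frac{m(N-2)}{N-2m}$ with $m\ge1$, we have $r-\sigma=\frac{2m}{N-2m}$, and hence

$$\tau+b-\Big(1-\frac q2\Big)r=q-1-\alpha-\Big(1-\frac q2\Big)(r-\sigma)=\alpha_m-\alpha\le0.$$

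For $m>1$ we keep this value of $\sigma$. For $m=1$ the inequality is strict at $\sigma=1$, and we fix $\sigma<1$ so close to $1$ that it remains strict and $r>1$. In both cases,

$$\frac\tau r=1-\frac1m,\qquad \frac q2+\frac{\tau+b}r\le1\quad(\text{strictly if }m=1). \tag{2.6}$$

Define $s$ by $\frac1s=\frac q2+\frac{b^+}r$. If $b\le0$, then $s=2/q$. If $b>0$, then (2.6) gives $s\ge m$, strictly if $m=1$. Therefore

$$s>1,\qquad s\ge\min\{m,2/q\}. \tag{2.7}$$

### 2.6. The linear problem

Let $G:L^2(\Omega)\to H^1_0(\Omega)$ be the Lax–Milgram inverse of $L$. It is compact and order preserving. We use two published facts, both about the linear equation.

- **(L1)** ([14, 3], and De Giorgi's theorem [7, Chapter 8].) If $F\in L^\infty(\Omega)$, then $GF\in C_b(\Omega)$ and $\|GF\|_\infty\le C\|F\|_\infty$. Also $\|GF\|_{W_0^{1,p}}\le C_p\|F\|_1$ for $1\le p<\frac N{N-1}$.
- **(L2)** ([5, Theorems 2.33 and 3.1].) For every bounded measure $\nu$, the equation $Lv=\nu$ has a renormalized solution. Renormalized solutions belong to $W^{1,1}_0(\Omega)$ and are finite quasi-everywhere.

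As is well known, a renormalized solution is determined by Stampacchia's duality identity

$$\int v\,\phi=\int G\phi\,d\nu\qquad\text{for all }\phi\in L^\infty(\Omega). \tag{2.8}$$

To check it, take $\varphi=G\phi$ and $S(t)=\min\{1,(2-|t|/j)^+\}$ in (2.3), and let $j\to\infty$. The first term tends to $-\int\varphi\,d\nu_s$ by (2.4). The second equals $\int\phi\,\big(\int_0^vS\big)$ and tends to $\int\phi v$. The right-hand side tends to $\int\varphi\,d\nu_0$.

**Lemma 2.4.** *Let $F_n\in L^\infty(\Omega)$ be bounded in $L^1(\Omega)$. Then a subsequence of $v_n=GF_n$ converges in $W_0^{1,1}(\Omega)$. If also $\int F_n\varphi\to\int\varphi\,d\nu$ for all $\varphi\in C_b(\Omega)$, the limit is a renormalized solution of $Lv=\nu$.*

*Proof.* Fix $1<p<\frac N{N-1}$. By (L1), $v_n$ is bounded in $W_0^{1,p}(\Omega)$, so a subsequence converges in $L^1(\Omega)$. Testing the equation for $z=v_n-v_j$ with $T_\varepsilon(z)$ gives $\int_{\{|z|<\varepsilon\}}|\nabla z|^2\le C\varepsilon$. By Hölder's inequality,

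$$\|\nabla z\|_1\le C\varepsilon^{1/2}+C\,|\{|z|\ge\varepsilon\}|^{1/p'}.$$

Hence the subsequence is Cauchy in $W_0^{1,1}(\Omega)$. Under the additional assumption, passing to the limit in $\int v_n\phi=\int F_n\,G\phi$ gives (2.8). So the limit is the solution provided by (L2). ∎

## 3. A priori estimates

Our test function and energy density are

$$\Psi(t)=\int_0^t(1+|z|)^{\sigma-2}\,dz,\qquad W(t,\xi)=(1+|t|)^{\sigma-2}|\xi|^2+(1+|t|)^r.$$

Since $\sigma\ne1$,

$$|\Psi(t)|\le C\min\{1,|t|\}\,(1+|t|)^\tau, \tag{3.1}$$

with $C$ depending only on $\sigma$.

### 3.1. A pointwise inequality

**Lemma 3.1.** *There are a constant $C_1$, depending only on $\sigma$, and a constant $C_2$, which may depend on $g$, such that*

$$|H(x,t,\xi)\Psi(t)|\le C_1\gamma\,W(t,\xi),\qquad |H(x,t,\xi)|^s\le C_2\,W(t,\xi).$$

*Proof.* We have $1\le1+|t|\le W^{1/r}$ and $|\xi|^2\le W\,(1+|t|)^{2-\sigma}$. Thus, for every real $a$,

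$$(1+|t|)^{a-\alpha}|\xi|^q\le W^{q/2}(1+|t|)^{a+b}\le W^{\frac q2+\frac{(a+b)^+}r}. \tag{3.2}$$

Since $0\le\alpha\le1$, assumption (2.2) gives $\min\{1,|t|\}\,g(t)\le2\gamma(1+|t|)^{-\alpha}$. The first inequality now follows from (3.1) and from (3.2) with $a=\tau$, where the exponent of $W$ is at most $1$ by (2.6).

For the second, continuity of $g$ and (2.2) give $g(t)\le C(1+|t|)^{-\alpha}$. Apply (3.2) with $a=0$. ∎

### 3.2. A linear energy estimate

**Lemma 3.2.** *Let $h,F\in L^\infty(\Omega)$ and $u=G(h+F)$. If $\|F\|_m\le1$ and $\int|h\Psi(u)|\le1$, then $\int W(u,\nabla u)\le M$, where $M$ depends only on $N,\sigma,\lambda$ and $|\Omega|$.*

*Proof.* By (L1), $u$ is bounded, so $E=\int(1+|u|)^{\sigma-2}|\nabla u|^2$ is finite and $\Psi(u)\in H_0^1(\Omega)$. Sobolev's inequality for $(1+|u|)^{\sigma/2}-1$ gives

$$\|1+|u|\|_r^\sigma\le C(1+E).$$

Test the equation with $\Psi(u)$, and use (3.1) and $\tau/r=1/m'$:

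$$\lambda E\le1+\|\Psi(u)\|_{m'}\le1+C\|1+|u|\|_r^\tau\le C(1+E)^{\tau/\sigma}.$$

Since $\tau<\sigma$, this bounds $E$, and then $\|1+|u|\|_r$. ∎

### 3.3. The truncated problem

Set $\gamma_*=1/(C_1M)$ and $H_\ell(u)=T_\ell(H(x,u,\nabla u))$.

**Proposition 3.3.** *Let $k,\ell>0$ with $\gamma k^{q-1-\alpha}\le\gamma_*$, and let $F\in L^\infty(\Omega)$ with $\|F\|_m\le k$. Then there is $u\in H_0^1(\Omega)\cap L^\infty(\Omega)$ such that*

$$Lu=H_\ell(u)+F,\qquad\int W(u/k,\nabla u/k)\le M.$$

*Proof.* Passing to the unknown $u/k$ replaces $F$, $\ell$ and $H$ by $F/k$, $\ell/k$ and $k^{-1}H(x,kt,k\xi)$. The new nonlinearity satisfies (2.2) with $\gamma k^{q-1-\alpha}$ in place of $\gamma$. We may therefore assume $k=1$ and $\gamma\le\gamma_*$.

On the closed convex set $K=\{h\in L^2(\Omega):|h|\le\ell\}$, define $\Phi:K\to K$ by

$$\Phi(h)=\frac{H_\ell(u)}{\max\{1,\int|H_\ell(u)\Psi(u)|\}},\qquad u=G(h+F). \tag{3.3}$$

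The map $h\mapsto u$ is continuous and compact from $K$ into $H_0^1(\Omega)$, and its range is bounded in $L^\infty(\Omega)$. On $L^\infty$-bounded subsets of $H_0^1(\Omega)$, the quotient in (3.3) is a continuous function of $u$ with values in $L^2(\Omega)$, by dominated convergence. Schauder's theorem thus gives a fixed point $h=\Phi(h)$.

By (3.3), the corresponding $u$ satisfies $\int|h\Psi(u)|\le1$. Lemma 3.2 yields $\int W(u,\nabla u)\le M$, and Lemma 3.1 then yields

$$\int|H_\ell(u)\Psi(u)|\le C_1\gamma M\le1.$$

So the denominator in (3.3) equals $1$, and $h=H_\ell(u)$. ∎

## 4. Compactness and convergence

*Proof of Theorem 2.3.* Extend $f$ by zero, mollify it, and restrict the result to $\Omega$. This gives $f_n\in L^\infty(\Omega)$ with $\|f_n\|_m\le\|f\|_m\le k$ and $f_n\to f$ against every function in $C_b(\Omega)$. If $m>1$, then also $f_n\to f$ in $L^m(\Omega)$.

Proposition 3.3 provides $u_n\in H_0^1(\Omega)\cap L^\infty(\Omega)$ with

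$$Lu_n=h_n+f_n,\qquad h_n=H_n(u_n),\qquad\sup_n\int W(u_n,\nabla u_n)<\infty. \tag{4.1}$$

Here we used that $k$ is fixed and $W(t,\xi)\le C_k\,W(t/k,\xi/k)$.

*Existence.* By Lemma 3.1, $h_n$ is bounded in $L^s(\Omega)$. By Lemma 2.4, along a subsequence, $u_n\to u$ in $W_0^{1,1}(\Omega)$ and $(u_n,\nabla u_n)\to(u,\nabla u)$ a.e. Hence $h_n\to h=H(x,u,\nabla u)$ a.e. Since $s>1$, Vitali's theorem gives $h_n\to h$ in $L^1(\Omega)$. The second part of Lemma 2.4, with $\nu=h+f$, shows that $u$ is a renormalized solution of (2.1).

*Regularity.* Fatou's lemma gives $W(u,\nabla u)\in L^1(\Omega)$. So $h\in L^s(\Omega)$ and $h\Psi(u)\in L^1(\Omega)$ by Lemma 3.1. By (4.1), the functions $(1+|u_n|)^{\sigma/2-1}u_n$ are bounded in $H_0^1(\Omega)$, so their a.e. limit belongs to that space. Together with (2.7), this proves assertion 1.

If $\sigma\ge2$, then (4.1) also bounds $u_n$ and $|u_n|^{\sigma/2}$ in $H_0^1(\Omega)$. Thus $u$ and $|u|^{\sigma/2}$ belong to $H_0^1(\Omega)$, and the weak formulation of (4.1) passes to the limit for bounded test functions. Finally, $|hu|\le|h\Psi(u)|$ and $|h|^{2/q}\le(\sup g)^{2/q}|\nabla u|^2$. This proves assertion 2. ∎

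**Remark 4.1.** For $\alpha=q-1$ and $m>1$, the estimates in [10, Propositions 3.5 and 3.11] hold under the explicit condition

$$\kappa:=\frac{\gamma}{\sigma-1}\Big(\frac{\sigma P}2\Big)^{2-q}<\lambda,$$

where $P$ is the Poincaré constant. The theorems do not specify this threshold, but our argument reaches it.

Divide the integral in (3.3) by a large number $R$. At the fixed point, the proof of Lemma 3.2 gives $\lambda E\le R+C(1+E)^{\tau/\sigma}$, so $\lambda E\le R+o(R)$. For $\gamma'>\gamma$ we have $g(t)\le\gamma'(1+|t|)^{1-q}$ when $|t|$ is large. The inequalities of Hölder and Poincaré then give

$$\int|H_\ell(u)\Psi(u)|\le\frac{\gamma'}{\sigma-1}E^{q/2}\big\|(1+|u|)^{\sigma/2}\big\|_2^{2-q}+CE^{q/2}\le\frac{\gamma'}\gamma\kappa E+CE^{q/2}.$$

For $\gamma'$ close to $\gamma$ and $R$ large, this is at most $R$, uniformly in $\ell$ and $F$. The rest of the proof is unchanged.

## 5. On further regularity of the gradient term

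The proof that $H\in L^m(\Omega)$ in [10, Proposition 4.6] applies Hölder's inequality with exponent $2/(qm)$, which requires $qm\le2$. The following variant of Meyers' example [11] shows that this restriction cannot be removed, however small $f$ and $\gamma$ are.

**Proposition 5.1.** *Let $1<q<2$ and $m>2/q$. There are $\Omega$ and $A$ as in Section 2, and $f_0\in L^\infty(\Omega)$, with the following property. For every $c>0$ and every continuous $g>0$, no renormalized solution of*

$$Lu=g(u)|\nabla u|^q+cf_0$$

*satisfies $g(u)|\nabla u|^q\in L^m(\Omega)$.*

*Proof.* Put $p=qm>2$ and $\varepsilon=1-2/p$. In cylindrical coordinates $x=(\rho\cos\theta,\rho\sin\theta,y)$, let

$$\Omega=\{0<\rho<1,\ 0<\theta<\pi,\ y\in(0,\pi)^{N-2}\},\qquad A=I-(1-\varepsilon^2)\,e_\theta\otimes e_\theta,$$

where $e_\theta$ is the angular unit vector. Then

$$-Lv=\rho^{-1}(\rho v_\rho)_\rho+\varepsilon^2\rho^{-2}v_{\theta\theta}+\Delta_yv.$$

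Set $Y=\sin\theta\prod_i\sin y_i$ and $v=(\rho^\varepsilon-\rho^2)Y$. We have $v\in H^1_0(\Omega)$, $0\le v\le1$, and

$$f_0:=Lv=(4-\varepsilon^2)Y+(N-2)v\in L^\infty(\Omega).$$

Let $u$ be a renormalized solution. The gradient term is nonnegative and $G$ preserves order, so (2.8) gives $u\ge cv$. Hence $w=T_1(u)\ge\min\{1,c\}\,v$.

Suppose that $g(u)|\nabla u|^q\in L^m(\Omega)$. Since $g$ has a positive minimum on $[-1,1]$, it follows that $|\nabla w|\in L^p(\Omega)$. As $w\in H_0^1(\Omega)$ vanishes at $\theta=0$, for a.e. $(\rho,y)$ we have

$$\int_0^\pi w^p\,d\theta\le\pi^p\int_0^\pi|w_\theta|^p\,d\theta\le\pi^p\rho^p\int_0^\pi|\nabla w|^p\,d\theta.$$

Thus $w/\rho\in L^p(\Omega)$, and so $v/\rho\in L^p(\Omega)$. This is impossible, because $\int_0^{1/2}\rho^{(\varepsilon-1)p}\,\rho\,d\rho=\int_0^{1/2}\rho^{-1}\,d\rho=\infty$. ∎

Such exponents occur in item (2) of both theorems of [10]. For instance, $N=3$, $q=1.9$ and $m=1.1$ give $m<\frac{2N}{N+2}$, $qm>2$ and $\alpha_m=0.7625$. One may then take $g(t)=\gamma(1+|t|)^{-\alpha}$ with any $\alpha\in[\alpha_m,q-1]$. The solutions asserted in [10] satisfy (2.4), since their regularity gives $\frac1j\int_{\{j\le|u|\le2j\}}|\nabla u|^2\le Cj^{1-\sigma}$. Proposition 5.1 therefore applies to them.
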